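\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title{General Relativity as a Scalar Field Theory of Second Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schr\"oter formulated GR as a theory of six scalar functions of two events. His eleven field equations form a system of third order. They are tied to coordinates, and each contains an arbitrary function. It is shown here that, for a Eulerian fluid or the vacuum, six equations of second order suffice. They are explicit and free of coordinates, and they contain neither a metric nor arbitrary functions. Their solutions describe, globally, exactly those classical solutions which have a tetrad field adapted to the velocity. The order cannot be lowered if flat space-time is to have a translation invariant description. In addition, the global inverse problem for generating functions is solved, and the Cauchy problem of the new equations is reduced to the classical one.
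\end{abstract}

\section{Heuristic Considerations}

{\bf 1.1:} In \cite{S1,S2,S3} Schr\"oter describes a space-time $M$ by a generating function $\Psi(p,q)\in\R^4$. For each event $q$ the map $\Psi(\cdot,q)$ is a chart around $q$. The metric and the velocity are
\begin{equation}\label{gen}
g=\eta_{\alpha\beta}\Theta^\alpha\otimes\Theta^\beta,\qquad v=e_4,\qquad\text{where}\quad
\Theta^\alpha(q)=d_p\Psi^\alpha(p,q)|_{p=q}
\end{equation}
and $e_1,\dots,e_4$ is the dual tetrad. The main result of \cite{S3} is a theory $\Phi_{sc}$ whose only fields are $\Psi$ and two scalars $\tilde\eta,\tilde\vartheta$. The values of the latter on the diagonal $\Delta\subset M\times M$ are the density $\eta$ and the temperature $\vartheta$.

The equations of $\Phi_{sc}$ extend the classical ones off $\Delta$ by a substitution in coordinates. Not counting the balance of energy and momentum, this gives a third order system of eleven equations for six unknowns. Each equation contains a \emph{quasi-zero}, i.e.\ an arbitrary function vanishing on $\Delta$, and therefore says nothing away from $\Delta$. The passage from a classical solution back to $\Phi_{sc}$ is established locally (\cite{S3}, Proposition (10.14)). For the global existence of $\Psi$ only sufficient conditions are given \cite{S2}.

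The {\bf problem} treated here is to find exact geometrical equations for six scalars, of the lowest possible order, and to determine which space-times they describe. The equations are (I) to (III) of Section 2.1, and the main result is Theorem (2.6). Theorem (3.2) shows that no smooth model of $\Phi_{sc}$ is lost, and Proposition (3.5) deals with the optimality of the order.

{\bf 1.2:} Since $g$ contains first derivatives of $\Psi$, its curvature contains third derivatives. Two ideas lead below this order.

The first is to use the values of $\Psi$ off $\Delta$. If $\Psi(\cdot,q)$ is the normal chart at $q$, then the mixed derivative $d_pd_q\Psi$ is the Levi-Civita connection on $\Delta$, and its change away from $\Delta$ is governed by the curvature. It turns out that normality can itself be expressed through $d_pd_q\Psi$, without reference to $g$. We therefore take normal charts as the basic objects. Schr\"oter's pre-radar charts, which are attached to whole worldlines, are recovered from them in Section 3.2.

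The second idea concerns the Euler operator $Z=a^\alpha\partial/\partial a^\alpha$. A function $Z(Z-2)f$ with smooth $f$ has no quadratic Taylor term at $a=0$. Hence one scalar equation $Z(Z-2)f=F$ imposes ten conditions on the quadratic term of $F$. We shall choose $F$ so that these are Einstein's equations.

{\bf 1.3:} The geometrical tools are classical. The Hamilton--Jacobi equation of the world function and the expansion of its Hessian are found in \cite{Synge,PPV}. The forms $d_q\Psi$ of a family of charts are familiar from formal geometry \cite{GK}. A curvature tensor which obstructs the smooth solvability of a singular equation is the pattern of the Fefferman--Graham obstruction tensor, cf.\ \cite{GH}.

There are several other descriptions of gravity by scalars. The metric \cite{SAK} and, recently, the Einstein tensor \cite{ZK} have been written as coincidence limits of derivatives of field correlators. These are reconstruction formulae, which presuppose that the correlator has the Hadamard form belonging to a metric. The formulations by optimal transport \cite{McC,MS} work at finite separation, but they consist of inequalities and use the time separation and volume of a given space-time. The null surface formulation \cite{FKN} has two scalars on the bundle of null directions, with equations of order higher than two. In the embedding approach \cite{RT} the curvature is of second order in the scalars, but one starts from ten or more of them. The system (I) to (III) appears to be new.

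{\bf 1.4:} All manifolds are connected, Hausdorff and second countable. All functions are $C^\infty$ and have open domains, and all quantities are dimensionless as in \cite{S1}. Greek indices are moved with $\eta_{\alpha\beta}=\mathrm{diag}(1,1,1,-1)$. We put $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Ric(X,X)=\tr R(\cdot,X)X$.

Unless stated otherwise the matter is a Eulerian fluid, the case worked out in \cite{S3}. Thus $T=\hat p\,g+\hat h\,v^\flat\otimes v^\flat$ with given functions $\hat p,\hat h$ of $(\eta,\vartheta)$. Dust and vacuum are included. A \emph{classical solution} is an array $(M,g,v,\eta,\vartheta)$ with $g(v,v)=-1$ and
\begin{equation}\label{class}
\dv(\eta v)=0,\qquad \Ric=S:=\kappa_0\left(T-\tfrac12(\tr T)g\right)+\Lambda_0g .
\end{equation}
The second equation is $G+\Lambda_0g=\kappa_0T$. It implies $\dv T=0$.

\section{Exact Field Equations}

\subsection{The mixed derivative of a generating function}

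{\bf Definition (2.1):} A \emph{centred generating function} is an $\R^4$-valued function $\Psi$ on a neighbourhood of $\Delta$ such that $\Psi(q,q)=0$ and $d_p\Psi$ is invertible on $\Delta$.

Two-point functions which agree near $\Delta$ are identified, and equations between them are required on some neighbourhood of $\Delta$. The map $(p,q)\mapsto(a,q)$ with $a=\Psi(p,q)$ is a diffeomorphism of a suitable neighbourhood of $\Delta$ onto a set $\{|a|<\varepsilon(q)\}$, where $|a|$ is the Euclidean norm. We use $(a,q)$ as variables. The symbol $O_k$ denotes a function whose Taylor series in $a$ at $a=0$ has no terms of degree less than $k$.

On $\Delta$ we have $d_q\Psi=-d_p\Psi$. Hence the covectors
\[
\xi^\alpha:=-d_q\Psi^\alpha\in T^*_qM
\]
form a basis near $\Delta$, and $\xi^\alpha=\Theta^\alpha$ for $a=0$. Let $\partial_\alpha$ and $\bar\partial_\alpha$ be the vector fields tangent to the first and the second factor of $M\times M$ which are dual to $d_p\Psi^\alpha$ and $\xi^\alpha$, respectively. Thus $\partial_\alpha=\partial/\partial a^\alpha$ at fixed $q$. For fixed $q$ the $\xi^\alpha$ take values in one vector space, so we can define scalars $C^\alpha{}_{\beta\gamma}$ by
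\begin{equation}\label{C}
\partial_\beta\xi^\alpha=C^\alpha{}_{\beta\gamma}\,\xi^\gamma .
\end{equation}
In any coordinates $x$ for $p$ and $z$ for $q$ they read
\[
C^\alpha{}_{\beta\gamma}=\frac{\partial^2\Psi^\alpha}{\partial x^\mu\partial z^\nu}\,
(\Pi^{-1})^\mu_\beta\,(\Xi^{-1})^\nu_\gamma,\qquad
\Pi=\frac{\partial\Psi}{\partial x},\quad \Xi=\frac{\partial\Psi}{\partial z}.
\]

{\bf Notation (2.2):} We put
\begin{gather*}
Z=\Psi^\alpha\partial_\alpha,\qquad
N^\alpha{}_\gamma=\Psi^\beta C^\alpha{}_{\beta\gamma},\qquad
P_{\beta\gamma}=\eta_{\beta\gamma}+\Psi_\alpha C^\alpha{}_{\beta\gamma}.
\end{gather*}
The matrix $(P^\beta{}_\gamma)$ is the identity on $\Delta$. With its inverse $Q$ we put
\[
D=Q^\alpha{}_4(\partial_\alpha+\bar\partial_\alpha),\qquad
B_{\alpha\beta\gamma}=C_{\alpha\beta\delta}Q^\delta{}_\gamma,\qquad
K=\eta^{\alpha\beta}(B_{\alpha\beta4}-B_{4\beta\alpha}).
\]
Finally,
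\[
\mathcal S(a,\eta,\vartheta)=\kappa_0\hat h\,(a^4)^2+
\left(\Lambda_0+\tfrac12\kappa_0\hat h-\kappa_0\hat p\right)a_\alpha a^\alpha .
\]
This is the value $S(X,X)$ of the tensor in \eqref{class} on the vector $X:=a^\alpha e_\alpha(q)$.

The new field equations for $\Psi,\tilde\eta,\tilde\vartheta$ are
\begin{align}
\Psi_\alpha N^\alpha{}_\gamma&=0,\qquad \gamma=1,\dots,4, \tag{I}\\
D\tilde\eta+K\tilde\eta&=0, \tag{II}\\
Z(Z-2)\tilde\vartheta&=\tr(N+N^2)+\tfrac23\,\mathcal S(\Psi,\tilde\eta,\tilde\vartheta). \tag{III}
\end{align}
Each of them involves only the unknowns and their derivatives up to second order at one point $(p,q)$. Apart from the unknowns, only the product structure of $M\times M$ enters their definition.

\subsection{The meaning of Equation (I)}

{\bf Proposition (2.3):} A centred generating function satisfies (I) exactly if
\begin{equation}\label{normal}
\Psi^\alpha(p,q)=\Theta^\alpha(\exp_q^{-1}p)
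\end{equation}
near $\Delta$, where $\exp$ belongs to the metric \eqref{gen} generated by $\Psi$.

{\bf Proof:} 1. Let $\sigma=\frac12\Psi_\alpha\Psi^\alpha$ and $\pi=-d_q\sigma=a_\alpha\xi^\alpha$. By \eqref{C},
\[
Z\pi=\pi+a_\alpha N^\alpha{}_\gamma\xi^\gamma .
\]
So (I) says that $\pi$ is positively homogeneous of degree one in $a$. Since $\pi$ is differentiable at $a=0$, this means that it equals its linear part. Hence (I) is equivalent to
\begin{equation}\label{pi}
a_\alpha\xi^\alpha=a_\alpha\Theta^\alpha(q).
\end{equation}

2. Assume \eqref{pi}, fix $p$, and let $Y$ be the gradient of $\sigma(p,\cdot)$. Then
\begin{equation}\label{Y}
Y=-\Psi^\alpha(p,\cdot)\,e_\alpha,\qquad g(Y,Y)=2\sigma .
\end{equation}
The Hessian of $\sigma(p,\cdot)$ is symmetric. Therefore $g(\nabla_YY,A)=g(\nabla_AY,Y)=A\sigma=g(Y,A)$ for every vector $A$, i.e.
\begin{equation}\label{YY}
\nabla_YY=Y .
\end{equation}
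In a chart we have $Y=z-x+O(|z-x|^2)$, locally uniformly in $x$. So for $(p,q)$ near $\Delta$ the integral curve $\beta$ of $Y$ with $\beta(0)=q$ exists for all $t\le0$ and tends to $p$ as $t\to-\infty$. By \eqref{YY} the curve $c(s)=\beta(\log s)$, $0<s\le1$, is a geodesic. It has $c(1)=q$ and $\dot c(1)=Y(q)=-X$. Thus $c(1-r)=\exp_q(rX)$ for $0\le r<1$. Near $\Delta$ the vector $X$ lies in the domain of $\exp_q$, and $r\to1$ gives $p=\exp_qX$. This is \eqref{normal}.

3. If \eqref{normal} holds, $\sigma$ is the world function of $g$. By the first variation formula its gradient at $q$ is $-\exp_q^{-1}p$, which is \eqref{pi}. \hfill$\square$

Let $\omega^\alpha{}_{\beta\gamma}=\Theta^\alpha(\nabla_{e_\gamma}e_\beta)$ be the connection coefficients at $q$, so that $\omega_{\alpha\beta\gamma}=-\omega_{\beta\alpha\gamma}$. We write $\Omega^\alpha{}_\gamma=a^\beta\omega^\alpha{}_{\beta\gamma}$. This matrix is linear in $a$.

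{\bf Proposition (2.4):} Let (I) hold. Then the following identities hold on a full neighbourhood of $\Delta$:
\begin{gather}
e_\gamma(q)=Q^\alpha{}_\gamma\bar\partial_\alpha,\qquad
B_{\alpha\beta\gamma}-B_{\gamma\beta\alpha}=\omega_{\alpha\beta\gamma}(q)-\omega_{\gamma\beta\alpha}(q),\label{exact}\\
K=(\dv v)(q).\label{K}
\end{gather}
The operator $D$ is the derivative with respect to $q$ along $v$ at fixed $a$. Moreover,
\begin{equation}\label{ricci}
\tr(N+N^2)=\tr\Omega-\tfrac23\Ric(X,X)+O_3 .
\end{equation}

{\bf Proof:} 1. Applying $\partial_\beta$ to \eqref{pi} gives $P_{\beta\gamma}\xi^\gamma=\Theta_\beta$. Hence
\begin{equation}\label{Q}
\xi^\alpha=Q^\alpha{}_\gamma\Theta^\gamma ,
\end{equation}
which is the first formula in \eqref{exact}. It follows that $D$ projects to $v(q)$ in the second factor. Also $D\Psi^\alpha=0$, because $\bar\partial_\beta\Psi^\alpha=-\delta^\alpha_\beta$. This proves the statement on $D$. Inserting \eqref{Q} into \eqref{C} we get
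\begin{equation}\label{dQ}
\partial_\beta Q_{\alpha\gamma}=B_{\alpha\beta\gamma},\qquad ZQ=NQ .
\end{equation}

2. Let $H^\alpha{}_\gamma=\Theta^\alpha(\nabla_{e_\gamma}Y)$. Since $Y$ is a gradient, $H_{\alpha\gamma}$ is symmetric. Differentiating the first formula in \eqref{Y} at fixed $p$ gives
\begin{equation}\label{QH}
Q=H+\Omega .
\end{equation}
So $B_{\alpha\beta\gamma}=\partial_\beta H_{\alpha\gamma}+\omega_{\alpha\beta\gamma}$, and the second formula in \eqref{exact} follows. In particular
\[
K=\eta^{\alpha\beta}(\omega_{\alpha\beta4}-\omega_{4\beta\alpha})=\omega^\alpha{}_{4\alpha}=\dv v .
\]

3. The covariant derivative of \eqref{YY} is $\nabla_YH+H^2-H+R(\cdot,Y)Y=0$. Along a geodesic $c$ with $c(0)=p$ we have $Y=s\dot c$. In a parallel frame the equation becomes
\[
sH'+H^2-H+s^2R(\cdot,\dot c)\dot c=0,\qquad H(0)=1 .
\]
Comparing the coefficients of $s$ and $s^2$ yields the known expansion $H=1-\frac13\mathcal R+O_3$, where $\mathcal R$ is the matrix of $R(\cdot,X)X$ at $q$. Now \eqref{dQ} and \eqref{QH} give
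\[
N=(ZQ)Q^{-1}=\left(\Omega-\tfrac23\mathcal R\right)(1-\Omega)+O_3
=\Omega-\Omega^2-\tfrac23\mathcal R+O_3 .
\]
Hence $N^2=\Omega^2+O_3$, and \eqref{ricci} follows. \hfill$\square$

\subsection{The radial equation}

To obtain exact solutions we must absorb the remainder in \eqref{ricci}. The following lemma does this without assuming analyticity.

{\bf Lemma (2.5):} Let $F(a,q,w)$ be defined near the set $\{a=0,\ w=0\}$. Suppose that $F(a,q,w)=O_2$ for each fixed $w$ and that $F(a,q,0)=O_3$. Let $\mathcal L$ be either $Z(Z-2)$ or $Z-2$. Then the equation $\mathcal Lw=F(a,q,w)$ has exactly one solution near $\Delta$ with $w=O_3$.

{\bf Proof:} 1. By the assumptions, $F(sa,q,s^2y)$ vanishes to third order at $s=0$. Hence
\[
\hat F(s,a,q,y):=s^{-3}F(sa,q,s^2y)
\]
is smooth, also at $s=0$. It vanishes identically for $a=0$.

For a function $w=O_3$ put $y(s)=s^{-2}w(sa,q)$. This is smooth in $s$, and $y(0)=0$. Along the ray $s\mapsto sa$ the equation reads $(s^3y')'=s^2\hat F$ in the first case and $y'=\hat F$ in the second. Integration gives the equivalent form
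\begin{equation}\label{int}
y(s)=s\int_0^1\rho(r)\,\hat F\bigl(rs,a,q,y(rs)\bigr)\,dr,\qquad 0\le s\le1,
\end{equation}
with $\rho(r)=\frac12(1-r^2)$ and $\rho=1$, respectively.

2. The right-hand side of \eqref{int} is a smooth map of $(a,q,y)$ into $C[0,1]$, for small $a$ and small $y\in C[0,1]$. It is zero for $a=0$. By the implicit function theorem, for $(a,q)$ near any $(0,q_0)$ there is exactly one solution $y(\cdot\,;a,q)$ in a fixed small ball of $C[0,1]$, and it depends smoothly on $(a,q)$. Every solution $w=O_3$ gives a $y$ in this ball when $a$ is small. This proves uniqueness.

3. For $0\le\lambda\le1$ we have $\hat F(s,\lambda a,q,\lambda^2y)=\lambda^3\hat F(\lambda s,a,q,y)$. So $s\mapsto\lambda^2y(\lambda s;a,q)$ solves \eqref{int} with $\lambda a$ in place of $a$, and it lies in the same ball. It therefore equals $y(\cdot\,;\lambda a,q)$. Consequently the smooth function $w(a,q):=y(1;a,q)$ satisfies $w(sa,q)=s^2y(s;a,q)$. By \eqref{int} it is $O_3$ and solves the equation on every ray.

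4. On each common ray, two such local solutions agree for small $s$. For $s>0$ they obey a regular ordinary differential equation, so they agree on the whole ray. Hence they fit together to a solution near $\Delta$. \hfill$\square$

\subsection{Results}

We call a solution of (I) to (III) \emph{normalized} if $\tilde\eta$ depends only on $q$ and $\tilde\vartheta$ has no quadratic Taylor term in $a$.

{\bf Theorem (2.6):} 1. Let $\Psi$ be a centred generating function, and let $\Psi,\tilde\eta,\tilde\vartheta$ satisfy (I) to (III). Then the fields $g,v$ of \eqref{gen}, together with $\eta(q)=\tilde\eta(q,q)$ and $\vartheta(q)=\tilde\vartheta(q,q)$, form a classical solution.

2. Let a classical solution on $M$ and an orthonormal tetrad field with $e_4=v$ be given. Then there is exactly one normalized solution of (I) to (III), defined near the whole of $\Delta$, which generates this tetrad field and $\eta,\vartheta$.

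{\bf Proof:} 1. By Proposition (2.4), Equation (II) at $a=0$ reads $v(\eta)+\eta\dv v=0$. The operator $Z(Z-2)$ multiplies the Taylor term of degree $k$ by $k(k-2)$. So the left-hand side of (III) has no quadratic term. By \eqref{ricci} the quadratic term of the right-hand side is $\frac23(S-\Ric)(X,X)$. It vanishes for all $q$ and $X$, and both tensors are symmetric. Hence $\Ric=S$.

2. By Proposition (2.3) the only candidate for $\Psi$ is \eqref{normal}. The map $(q,X)\mapsto(\exp_qX,q)$ is a diffeomorphism from a neighbourhood of the zero section of $TM$ onto a neighbourhood of $\Delta$. So \eqref{normal} defines a centred generating function. It generates the given tetrad field and satisfies (I).

Normalization forces $\tilde\eta(p,q)=\eta(q)$. By Proposition (2.4) this function satisfies (II) exactly.

Finally, the linear terms in (III) force the linear term of $\tilde\vartheta$ to be $-\tr\Omega$. A normalized $\tilde\vartheta$ thus has the form $\vartheta(q)-\tr\Omega+w$ with $w=O_3$. Equation (III) becomes $Z(Z-2)w=F(a,q,w)$, where
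\[
F=\tr(N+N^2)-\tr\Omega+\tfrac23\,\mathcal S\bigl(a,\eta(q),\vartheta(q)-\tr\Omega+w\bigr).
\]
By \eqref{ricci} we have $F=O_2$ for each $w$, and
\[
F(a,q,0)=\tfrac23(S-\Ric)(X,X)+O_3=O_3 .
\]
Lemma (2.5) provides exactly one $w$. \hfill$\square$

{\bf Remark (2.7):} An arbitrary constitutive equation $T=\mathcal T(g,v,\eta,\vartheta)$ can be treated with one more scalar $u$. Keep $\eta$ and $\vartheta$ as functions of $q$ alone, and replace (III) by
\[
Z(Z-2)u=\tr(N+N^2)+\tfrac23S(X,X).
\]
The same proof shows that, given (I), this equation has a solution exactly if $\Ric=S$. Suppose that $T$ depends pointwise on $g,v,\eta,\vartheta$ and on $\nabla v,d\eta,d\vartheta$, as for viscous and heat conducting fluids. Then the system is still local and of second order. Indeed, \eqref{exact} expresses $e_\gamma(q)$ through the derivatives of $\Psi$ up to second order at $(p,q)$. It does the same for $\omega(q)$, because an array which is skew in its first two indices and symmetric in its first and third vanishes.

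\section{The Theory $\Phi_{nc}$}

\subsection{Axioms}

The theory $\Phi_{nc}$ of normal charts has the same base sets $M,\R$ and the same structural terms $\Psi,\tilde\eta,\tilde\vartheta$ as $\Phi_{sc}$. Its axioms are the following.

{\bf GK$_{nc}$1:} The maps $\Psi(\cdot,q):V_q\to\R^4$, with $q\in V_q$, form an atlas which makes $M$ a manifold in the sense of 1.4. The function $\Psi$ is smooth on an open subset of $M\times M$.

{\bf GK$_{nc}$2:} $\Psi(q,q)=0$, and (I) holds near $\Delta$.

{\bf EM$_{nc}$:} $\tilde\eta$ and $\tilde\vartheta$ are smooth, and (II) holds near $\Delta$.

{\bf EE$_{nc}$:} (III) holds near $\Delta$.

As in \cite{S3}, models are \emph{physically equivalent} if they generate the same differential structure and the same $g,v,\eta,\vartheta$. Additional conditions, such as boundary conditions, are left aside in both theories.

\subsection{The global inverse problem}

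The theory $\Phi_{sc}$ requires a \emph{full} generating function, which we denote by $\Psi_{\!f}$. This is a smooth family of charts $\Psi_{\!f}(\cdot,q)$ around the events $q$ which generates $g$ and $v$ by \eqref{gen} and has two further properties (P4 and P5 in \cite{S2}):
\begin{enumerate}
\item[(a)] The curve $\gamma_q(t)=\Psi_{\!f}(\cdot,q)^{-1}(0,0,0,t)$ is defined on an interval and is an integral curve of $v$ through $q$.
\item[(b)] $\Psi_{\!f}(\cdot,q')=\Psi_{\!f}(\cdot,q)$ for all $q'$ on $\gamma_q$.
\end{enumerate}
To compare the two theories we need to know when such a function exists. This is Problem 13.2.3 of \cite{S3}. That Fermi charts are pre-radar charts is noted in \cite{S1}, Remark (5.4). What has to be shown is that they can be chosen for all worldlines simultaneously, although the space of worldlines need not be Hausdorff.

{\bf Proposition (3.1):} A Lorentz manifold $(M,g)$ with a unit timelike field $v$ has a full generating function exactly if
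\begin{enumerate}
\item[(A)] there is an orthonormal tetrad field with $e_4=v$, and
\item[(B)] there is a function $\tau:M\to\R$ with $v(\tau)=1$.
\end{enumerate}

{\bf Proof:} 1. Let $\Psi_{\!f}$ be given. Then \eqref{gen} yields (A). Put $\tau(q)=\Psi_{\!f}^4(q,q)$. By (b) and (a), $\tau(\gamma_q(t))=\Psi_{\!f}^4(\gamma_q(t),q)=t$. This proves (B).

2. Assume (A) and (B). By a worldline we mean a maximal integral curve of $v$. Let $\gamma_q$ be the worldline through $q$, parametrized by $\tau$. Then $\gamma_q(t)$ is the image of $q$ under the flow of $v$ for the time $t-\tau(q)$. So it is smooth on an open set of pairs $(t,q)$. For $b\in M$ and small $y\in\R^3$ put
\[
E(b,y)=\exp_b\bigl(y^1e_1+y^2e_2+y^3e_3\bigr).
\]
Choose a Riemannian distance $d$ on $M$, with open balls $U_r(b)$. Call $r\in(0,1]$ admissible at $b$ if, for every worldline $W$, the map $E$ is defined on $(W\cap U_r(b))\times\{|y|<r\}$ and is an injective local diffeomorphism there.

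3. Each $b_0$ has an admissible radius. To see this, take a flow box around $b_0$ with product coordinates $(\zeta,\tau)$, where $\zeta\in\R^3$ is constant along $v$. Since $\tau$ is injective on worldlines, each worldline meets the box in at most one segment $\zeta=\text{const}$. The map $(b,y)\mapsto(E(b,y),\zeta(b))$ has an invertible differential at $(b_0,0)$, because $e_1,e_2,e_3,v$ are independent. The claim follows from the inverse function theorem.

Let $r(b)>0$ be the supremum of the admissible radii at $b$. If $r$ is admissible at $b$, then $r-d(b,b')$ is admissible at $b'$ whenever it is positive. Hence $r(\cdot)$ is continuous.

4. The set
\[
\mathcal N=\bigl\{(b,y):\ |y|<\tfrac12r(b),\ \ d(E(b,y),b)<\tfrac14r(b)\bigr\}
\]
is an open neighbourhood of $M\times\{0\}$. Let $(b_1,y_1),(b_2,y_2)\in\mathcal N$ have the same image under $E$, with $b_1,b_2$ on one worldline and $r(b_2)\le r(b_1)$. Then $d(b_1,b_2)$, $|y_1|$ and $|y_2|$ are all less than $\frac12r(b_1)$, which is admissible at $b_1$. So the two pairs coincide.

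It follows that
\[
(y,t,q)\mapsto\bigl(E(\gamma_q(t),y),\,q\bigr)
\]
is an injective local diffeomorphism on the open set where $(\gamma_q(t),y)\in\mathcal N$. Write its inverse as $(p,q)\mapsto(\Psi_{\!f}(p,q),q)$. Then $\Psi_{\!f}$ is a smooth family of charts with open domain. Properties (a) and (b) hold by construction. At $y=0$ the coordinate vectors are $e_1,e_2,e_3,v$, so $\Psi_{\!f}$ generates $g$ and $v$. \hfill$\square$

\subsection{The models of $\Phi_{nc}$ and $\Phi_{sc}$}

{\bf Theorem (3.2):} A classical solution is generated by a model of $\Phi_{nc}$ exactly if (A) holds. It is generated by a smooth model of $\Phi_{sc}$ exactly if (A) and (B) hold. In particular, every smooth model of $\Phi_{sc}$ has the same fields $g,v,\eta,\vartheta$ as some model of $\Phi_{nc}$.

{\bf Proof:} The first statement follows from Theorem (2.6). On $\Delta$ the field equations of $\Phi_{sc}$ reduce to the classical ones (\cite{S3}, Remark (10.9)). So they hold with suitable quasi-zeros exactly if the diagonal fields form a classical solution. For a given classical solution one may take $\tilde\eta=\eta(q)$ and $\tilde\vartheta=\vartheta(q)$. The only remaining requirement is a full generating function, and Proposition (3.1) applies. \hfill$\square$

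Given $\tau$, the pre-radar charts are recovered from the centred function $\Psi$ by an implicit equation. Near the worldline of $q$,
\[
\Psi_{\!f}(p,q)=(y,t)\quad\Longleftrightarrow\quad\Psi(p,\gamma_q(t))=(y,0).
\]
The new theory has strictly more solutions. For example, a flat Lorentz torus with constant $v$ satisfies (A), whereas (B) fails on every compact manifold.

{\bf Corollary (3.3):} Every orientable, globally hyperbolic classical solution is generated globally by a model of $\Phi_{nc}$ and by a model of $\Phi_{sc}$.

{\bf Proof:} A globally hyperbolic space-time has a smooth spacelike Cauchy hypersurface $\Sigma$ \cite{BS}. Each worldline meets $\Sigma$ exactly once, and transversally. The proper time measured from $\Sigma$ satisfies (B). The bundle $v^\perp\cong TM/\R v$ is the pull-back of $T\Sigma$ under the projection along the worldlines. It is trivial because orientable 3-manifolds are parallelizable (cf.\ \cite{Geroch} for this argument). Orthonormalization gives (A). \hfill$\square$

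{\bf Remark (3.4):} Problem 13.2.5 of \cite{S3} suggests that the equations of continuity and of motion together with the trace of the generalized Einstein equation might suffice. With quasi-zeros they do not. The product of two-dimensional de Sitter space and the hyperbolic plane, with curvatures $1$ and $-1$, is orientable and globally hyperbolic, so it has a full generating function. Its scalar curvature vanishes. With $\eta=0$, $T=0$ and $\Lambda_0=0$ it satisfies the six suggested equations, but it is not Ricci flat. The single equation (III) suffices because it is imposed off $\Delta$ as well.

\subsection{The order cannot be lowered}

Consider a centred generating function together with any finite number of further two-point scalars $u=(u^1,\dots,u^m)$. A \emph{first order system} is an arbitrary set $\mathcal J$ of 1-jets of maps $\R^4\times\R^4\to\R^{4+m}$. As in \cite{S3} it is imposed in all charts. Thus $(\Psi,u)$ is a solution if, for all $(p,q)$ near $\Delta$ and every chart containing $p$ and $q$, the 1-jet of its coordinate form at $(p,q)$ lies in $\mathcal J$. Chart domains need not be connected. Any number of equations is allowed, with or without quasi-zeros.

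{\bf Proposition (3.5):} Suppose that a first order system has a translation invariant solution $\Psi=\psi_0(x-z)$, $u=u_0(x-z)$ on $\R^4$. Then every centred generating function on every manifold is part of a solution with $u|_\Delta=u_0(0)$. In particular the system does not imply Einstein's equation.

{\bf Proof:} Given $\Psi$, put $A=\psi_0^{-1}\circ\Psi$ and $u=u_0\circ A$ near $\Delta$. Then $(\Psi,u)=(\psi_0,u_0)\circ A$. For each $(p,q)$ near $\Delta$ we construct a chart $\chi$ with $\chi(q)=0$ in which $A$ has the same 1-jet as $x-z$.

If $p=q$, take $\chi=A(\cdot,q)$ and use $d_qA=-d_pA$. If $p\ne q$, then $A(p,q)\neq0$. Take $\chi=A(\cdot,q)$ near $p$ and $\chi=A(p,q)-A(p,\cdot)$ near $q$. On two small disjoint neighbourhoods this is a chart. It satisfies $\chi(p')-\chi(q')=A(p',q')$ whenever $p'=p$ or $q'=q$, so the 1-jets agree.

Now let $\chi'$ be any chart containing $p$ and $q$. The jet of $(\Psi,u)$ in $\chi'$ equals the jet at $(A(p,q),0)$ of the translation invariant solution in the chart $\chi'\circ\chi^{-1}$ of $\R^4$. Hence it lies in $\mathcal J$. \hfill$\square$

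For the vacuum with $\Lambda_0=0$, Equations (I) to (III) have the translation invariant solution $\Psi=x-z$, $\tilde\eta=0$, $\tilde\vartheta=\text{const}$. So two is the least possible order among systems which describe Minkowski space-time in a translation invariant way.

\section{Further Properties of Centred Generating Functions}

\subsection{The Cauchy problem}

Problem 13.2.1 of \cite{S3} asks for initial data of the scalar theory. In $\Phi_{nc}$ the values of $\Psi$ on pairs of initial events are enough, and no normal derivative has to be prescribed.

{\bf Definition (4.1):} An \emph{initial datum} consists of a 3-manifold $\Sigma$, functions $\eta_0,\vartheta_0$ on $\Sigma$, and an $\R^4$-valued function $\psi$ near the diagonal of $\Sigma\times\Sigma$. It is required that $\psi(q,q)=0$ and that $\psi(\cdot,q)$ is, at $q$, a spacelike immersion into Minkowski space.

Let $n(q)$ be its unit normal at $q$ with $n^4>0$, and let $\bar g(q)$ and $k(q)$ be its two fundamental forms at $q$. Let $\bar v(q)\in T_q\Sigma$ be the tangential part of $(0,0,0,1)$. We call $(\bar g,k,\bar v,\eta_0,\vartheta_0)$ the \emph{associated classical data}.

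A \emph{development} is a model of $\Phi_{nc}$ which contains $\Sigma$ as a Cauchy hypersurface and has the following properties. Its density and temperature on $\Sigma$ are $\eta_0,\vartheta_0$. For each $q\in\Sigma$ the immersions $\Psi(\cdot,q)|_\Sigma$ and $\psi(\cdot,q)$ have the same differential and the same second fundamental form at $q$.

A \emph{classical development} is, as usual, a classical solution with Cauchy hypersurface $\Sigma$ which induces the classical data. The time orientation is that of $v$.

{\bf Proposition (4.2):} Each development of an initial datum generates a classical development of the associated classical data. Conversely, each classical development is generated by exactly one normalized development whose vectors $e_1,e_2,e_3$ are Fermi--Walker transported along $v$.

{\bf Proof:} 1. In a model, $\Psi(\cdot,q)$ is a normal chart by Proposition (2.3). At $q$ the metric components are $\eta_{\alpha\beta}$, the Christoffel symbols vanish, and $v=(0,0,0,1)$. So the fundamental forms of $\Sigma$ in $(M,g)$ and the tangential part of $v$, taken at $q$, equal those computed from $\Psi(\cdot,q)|_\Sigma$ in Minkowski space. This proves the first statement.

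2. Let a classical development be given. For $q\in\Sigma$ there is exactly one linear isometry $\Theta(q):T_qM\to\R^4$ which extends $d\psi(\cdot,q)|_q$ and maps the future unit normal to $n(q)$. It maps $v$ to $(0,0,0,1)$, since a future unit vector is determined by its tangential part. Any development generating the given fields must have this tetrad on $\Sigma$.

Each worldline meets $\Sigma$ once. So Fermi--Walker transport extends the tetrad uniquely to a smooth orthonormal tetrad field on $M$ with $e_4=v$. Theorem (2.6) gives exactly one normalized model for it. By step 1 this model is a development. \hfill$\square$

Thus the classes of physically equivalent developments correspond one-to-one to the classical developments. The classical theorems on existence and uniqueness therefore carry over, with their own hypotheses (for fluids see \cite{CB}).

For instance, smooth data satisfying the vacuum constraints have a maximal globally hyperbolic vacuum development, unique up to isometry \cite{CBG}. Hence each vacuum datum $\psi$ whose forms $\bar g,k$ satisfy these constraints has a development with that metric. Here $\eta=0$, and $v,\vartheta$ are not dynamical and may be extended freely from $\Sigma$. Taking for $\tau$ the proper time from $\Sigma$, Proposition (3.1) also turns every development into a model of $\Phi_{sc}$.

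\subsection{Four equations for $\Psi$ alone}

In (III) the values of $\tilde\vartheta$ off $\Delta$ absorb the higher Taylor terms. This task can be given to $\Psi$ itself, if the equations at $(p,q)$ may also contain the fields at $(p,p)$. For fixed $q$, regard $Z=\Psi^\alpha\partial_\alpha$ as a vector field near $q$ in $(M,g)$. Equation (I) is not assumed here.

{\bf Proposition (4.3):} Let $g$ have an orthonormal tetrad field, and let $S$ be any symmetric tensor field. Then $\Ric=S$ exactly if the tetrad field has a centred generating function with
\begin{equation}\label{four}
2\nabla_ZZ=\left(\dv Z-2+\tfrac13S(Z,Z)\right)Z .
\end{equation}

{\bf Proof:} 1. Let $\Gamma^\alpha_{\beta\gamma}$ be the Christoffel symbols in the chart $a=\Psi(\cdot,q)$, and put $\Gamma_\gamma=\Gamma^\beta_{\beta\gamma}$. Then \eqref{four} reads
\begin{equation}\label{four2}
2\Gamma^\alpha_{\beta\gamma}a^\beta a^\gamma=\phi\,a^\alpha,\qquad
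\phi=\Gamma_\gamma a^\gamma+\tfrac13S_{\beta\gamma}a^\beta a^\gamma .
\end{equation}
Applying $\partial_\alpha$ gives
\[
2(\partial_\alpha\Gamma^\alpha_{\beta\gamma})a^\beta a^\gamma+4\Gamma_\gamma a^\gamma=(Z+4)\phi .
\]
The linear terms give $4\Gamma_\gamma(0)=5\Gamma_\gamma(0)$. So $\phi=O_2$, and \eqref{four2} yields $\Gamma^\alpha_{\beta\gamma}(0)=0$. The quadratic terms give
\[
(\partial_\alpha\Gamma^\alpha_{\beta\gamma}-\partial_\beta\Gamma_\gamma)(0)\,a^\beta a^\gamma=S_{\beta\gamma}(0)\,a^\beta a^\gamma .
\]
This is $\Ric=S$ at $q$.

2. Let $\Ric=S$. Let $\Psi_0$ be the function \eqref{normal}, with Euler field $Z_0$, and use $a=\Psi_0$ as variable. Then $Z_0$ is the field $Y$ of Section 2.2 with $p$ and $q$ exchanged. Hence $\nabla_{Z_0}Z_0=Z_0$, and the expansion of $H$ gives
\[
\delta:=\dv Z_0-4=-\tfrac13\Ric(Z_0,Z_0)+O_3 .
\]
For $Z=(1+w)Z_0$ we have $\nabla_ZZ=(Z_0w+1+w)Z$ and $\dv Z=Z_0w+(1+w)(4+\delta)$. So \eqref{four} holds if
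\[
(Z_0-2)w=(1+w)\delta+\tfrac13(1+w)^2S(Z_0,Z_0).
\]
By Lemma (2.5) this has a solution $w=O_3$. Put
\[
\Psi=e^\ell\Psi_0,\qquad \ell(a,q)=-\int_0^1\frac{w(sa,q)}{1+w(sa,q)}\,\frac{ds}{s}.
\]
Then $\ell$ is smooth and $O_3$, so $\Psi$ generates the same tetrad field. From $Z_0\ell=-w/(1+w)$ we get $Z\Psi^\alpha=\Psi^\alpha$. Thus $Z$ is the Euler field of $\Psi$. \hfill$\square$

The connection at $p$ is determined by the derivatives of $\Psi$ up to second order at $(p,p)$. So \eqref{four} with $S=\Lambda_0g$ expresses the vacuum theory by four second order equations for four scalars. Unlike (I) to (III), these equations are not local on $M\times M$.

\section{Final Remarks}

\subsection{Results}

The third order, the quasi-zeros, the surplus of equations and the use of coordinates in $\Phi_{sc}$ can all be removed, for Eulerian fluids without adding a field. The six equations (I) to (III) are equivalent to the classical equations on every space-time with an adapted tetrad field. These include all smooth space-times of $\Phi_{sc}$ and all orientable globally hyperbolic solutions. The order is minimal in the sense of Proposition (3.5).

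Of the problems in Section 13.2 of \cite{S3}, the inverse problem 13.2.3 is solved for smooth fields by Proposition (3.1). Problems 13.2.1, 13.2.4 and 13.2.5 ask for a Cauchy problem, a geometrical form and a reduced system. They are answered for the new equations, in which the coefficients of Problem 13.2.6 no longer occur.

Two qualifications should be kept in mind. The unknown in (I) to (III) is the family of normal charts, and the pre-radar charts are derived from it. Also, the equations are singular on $\Delta$, and the smoothness of the fields across $\Delta$ is an essential part of the theory.

\subsection{Open problems}

{\bf 5.2.1:} Equations (I) to (III) are local but need $\tilde\vartheta$ even in vacuum. Equation \eqref{four} needs only $\Psi$ but is not local. We do not know whether there is a smooth second order system with both advantages.

{\bf 5.2.2:} All results are proved for $C^\infty$ fields. The precise loss of derivatives in the $C^k$ setting of \cite{S3} has not been determined.

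{\bf 5.2.3:} Proposition (4.2) relies on the classical Cauchy theory. A direct treatment on $M\times M$ is lacking, as is a variational principle for (I) to (III). The representation theorems for symmetric generating functions asked for in Problem 13.2.2 of \cite{S3} are not treated here.

\end{document}
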